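# A SHORT PROOF, WITH CORRECTIONS, OF THE STUTE–ZHU EXPANSION FOR SINGLE-INDEX CHECKS

Claude

*Autonomous unpublished manuscript*

The main theorem of Stute and Zhu (2005) represents a weighted sum of single-index residuals as a sum of i.i.d. variables. We show that the theorem is false as printed. It omits a boundary term and a term caused by estimating the index, and its moment condition is too weak. We prove the corrected expansion for the whole original range of designs, kernels, bandwidths and index estimators, and determine when it reduces to the printed formula. The proof consists of one matrix identity and four short lemmas. It uses no Hájek projections, no expansion of the kernel and no oscillation theory for empirical processes.

**1. Introduction.** A response $Y$ follows a single-index model in a $p$-vector $X$ if $\mathbb E(Y|X)=\Phi(\beta^TX)$ for some direction $\beta$ and some link $\Phi$, both unknown. To check such a model one may fit it and ask whether the residuals are correlated with a chosen weight $W(X)$.

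Stute and Zhu [13] proposed such a test, estimating the link by the symmetrized nearest-neighbor smoother of Yang [16] and Stute [12]. Their Theorem 2.1, on which their other results rest, is an i.i.d. representation of the weighted residual sum under alternatives at distance $n^{-1/2}$. Other checks of the model are due to Fan and Li [3], Escanciano and Song [2] and Maistre and Patilea [7]. Escanciano, Jacho-Chávez and Lewbel [1], Mammen, Rothe and Schienle [8] and Song [10] obtained related expansions under different assumptions; see Discussion 2.5.

Our aim is a simple proof of the representation. It cannot be proved literally as stated, because it admits counterexamples. We therefore prove it with its two missing terms, and with second-moment conditions of the kind that the original argument uses without stating. We have not found an earlier correction.

The simplification comes from the symmetry of the smoothing matrix. We let the matrix act on the weights instead of the responses. The smoothed weights need only be consistent in mean square, at no particular rate. The estimated index then enters through a Wilcoxon-type rank statistic that contains neither kernel nor bandwidth.

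Section 2 states the result, Section 3 gives the counterexamples and Section 4 contains the proof.

**2. Main theorems.** Let $(X_i,\varepsilon_i)$, $1\le i\le n$, be independent copies of $(X,\varepsilon)$, and let

$$Y_i=\Phi(\beta^TX_i)+n^{-1/2}s(X_i)+\varepsilon_i,\qquad \mathbb E(\varepsilon|X)=0.\tag{2.1}$$

Write $F$ and $f$ for the distribution function and the density of $Z=\beta^TX$. Then $U=F(Z)$ is uniform, $Z=F^{-1}(U)$ almost surely, and $\Phi(Z)=\psi(U)$ with $\psi=\Phi\circ F^{-1}$. Put $W_i=W(X_i)$ and $\bar W(u)=\mathbb E[W(X)|U=u]$.

Given an estimator $\hat\beta$, let $\hat U_i=n^{-1}\#\{j:\hat\beta^TX_j\le\hat\beta^TX_i\}$. With $K_h(x)=h^{-1}K(x/h)$, the statistic analyzed in Section 4 of [13] is

$$\hat T_n=n^{-1/2}\sum_{i=1}^nW_i\Big[Y_i-\frac1{n-1}\sum_{j\ne i}K_h(\hat U_i-\hat U_j)Y_j\Big].\tag{2.2}$$

Theorem 2.1 of [13] asserts that

$$\hat T_n=\mu+n^{-1/2}\sum_{i=1}^n\varepsilon_i[W_i-\bar W(U_i)]+o_{\mathbb P}(1),\tag{2.3}$$

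and hence that $\hat T_n\to\mathcal N(\mu,\sigma^2)$ in distribution, where

$$\mu=\mathbb E\{[s(X)-\mathbb E(s(X)|U)]W(X)\},\qquad\sigma^2=\mathbb E\{\varepsilon^2[W(X)-\bar W(U)]^2\}.$$

The missing terms involve the vector

$$\Delta=\mathbb E\{[W(X)-\bar W(U)]\,\psi'(U)f(Z)X\}$$

and the boundary sum

$$B_n=n^{-1/2}\sum_{i=1}^nW_i\,b_h(\hat U_i),\qquad b_h(u)=\psi(0)\int_{-\infty}^0K_h(u-v)\,dv+\psi(1)\int_1^\infty K_h(u-v)\,dv.$$

We also treat the *reflected statistic*. It uses the familiar boundary correction (see Schuster [9]) that replaces $K_h(u-v)$ in (2.2) by

$$k_h(u,v)=K_h(u-v)+K_h(u+v)+K_h(2-u-v).$$

THEOREM 2.1. *Let* (2.1) *hold together with the following conditions.*

A. *On $[0,1]$, $\psi$ is twice continuously differentiable and $\bar W$ is continuous.*

B. (i) *$\mathbb E\|X\|^\gamma<\infty$ for some $\gamma>2$.*
(ii) *For all $\theta$ near $\beta$, $\theta^TX$ has a density bounded by a fixed constant $L$.*
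(iii) *$n^{1/2}(\hat\beta-\beta)=O_{\mathbb P}(1)$.*

C. (i) *$n^{1/2}h^2\to0$ and $h^{-1}n^{-1/2+1/\gamma}\to0$.*
(ii) *$K$ is symmetric, Lipschitz and compactly supported, with $\int K=1$.*

D. (i) *$\varepsilon$, $W(X)$ and $s(X)$ are square integrable.*
(ii) *$\mathbb E[\varepsilon_1^2W_2^2;\,|U_1-U_2|\le x]=O(x)$ as $x\downarrow0$.*

*Then*

$$\hat T_n=\mu+n^{-1/2}\sum_{i=1}^n\varepsilon_i[W_i-\bar W(U_i)]-n^{1/2}(\hat\beta-\beta)^T\Delta+B_n+o_{\mathbb P}(1).\tag{2.4}$$

*The reflected statistic satisfies* (2.4) *without the term $B_n$.*

COROLLARY 2.2. *Under these conditions,* (2.3) *holds if and only if $B_n-n^{1/2}(\hat\beta-\beta)^T\Delta\to0$ in probability.*

*Suppose that $\psi(0)=\psi(1)=0$, or that the reflected statistic is used. Then* (2.3) *holds for every $\hat\beta$ satisfying* B(iii) *if and only if $\Delta=0$. If in addition $\mathbb E[\varepsilon W(X)]^2<\infty$, then $\Delta=0$ implies $\hat T_n\to\mathcal N(\mu,\sigma^2)$ in distribution.*

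REMARK 2.3. Conditions A–C are weaker than their counterparts in [13]. That paper also requires:

- two continuous derivatives of $\bar W$, of $\mathbb E[s(X)|U=\cdot\,]$ and of $K$;
- monotonicity of $K$ on the positive half-line;
- continuity of the densities of $\theta^TX$, and of its distribution function in $\theta$ at $\beta$;
- finite second moments of $YW(X)$ and $\varepsilon W(X)$.

We read smoothness on the closed interval, in line with the uniform Taylor bounds in the proof of Lemma 4.3 of [13]. Our counterexamples apply equally if it is read on the open interval.

REMARK 2.4. Condition D is our only addition, and Example 3.3 shows that it cannot simply be dropped. Lemmas 4.3 and 4.4 of [13] take second moments of products formed from two *different* observations, which the printed hypotheses do not control. In particular, the variance bound $O(1/(nh))$ in Lemma 4.3 there rests on D(ii) at the scale $h$.

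Given D(i), condition D(ii) holds if $\mathbb E(\varepsilon^2|U)$ or $\mathbb E(W(X)^2|U)$ is bounded. This covers homoscedastic errors and bounded weights. It also holds if $\varepsilon$ and $W(X)$ have fourth moments, since $\varepsilon_1^2W_2^2\le\varepsilon_1^4+W_2^4$.

DISCUSSION 2.5. The argument in [13] expands the kernel to second order around the true $U_i$. It uses an oscillation bound for the empirical process over halfspaces, three Hájek projections with bandwidth-dependent kernels, and a smoothed empirical process. Two of the resulting sums then cancel. We keep the ranks inside the kernel. Since ranks form a regular grid, the bias is a Riemann sum and the two canceling sums never appear.

The closest later result we know is the uniform representation of Song [10] for a ratio version of the smoother. That paper works with a bounded index, bounded conditional fourth moments, smooth regressions on all nearby projections, and bandwidths with $n^{1/2}h^2\to\infty$. It therefore does not cover C(i). It also argues that the estimated index has no first-order effect, which in the present setting is refuted by Example 3.2.

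The form of $\Delta$ is not new. It equals $\mathbb E\{W(X)\Phi'(Z)[X-\mathbb E(X|Z)]\}$ and so contains the gradient familiar from Ichimura [5]. Hahn and Ridder [4] and Mammen, Rothe and Schienle [8] study such first-step effects in general.

Three of our devices are classical. Smoother-matrix algebra is common for partially linear models; see Speckman [11]. Rounding an estimator to a grid is due to Le Cam; see [14], Section 5.7. Lemma 4.4 is a version of the asymptotic linearity of rank statistics due to Jurečková [6], and it obtains uniformity from monotonicity, as is usual in that theory.

**3. Examples.** Each example satisfies all the printed hypotheses of Theorem 2.1 of [13], with $s=0$. The kernel and bandwidth are any allowed there, for instance $h=n^{-1/3}$ with $\gamma=7$. Throughout, $X=(Z,\zeta)^T$ has independent coordinates, $Z$ is standard normal and $\beta=(1,0)^T$.

EXAMPLE 3.1 (The boundary). Let $\zeta$ be standard normal, $\hat\beta=\beta$ and $Y\equiv W\equiv1$. Then (2.3) says that $\hat T_n\to0$. But $\hat T_n$ is nonrandom, and comparing sums with integrals gives

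$$\hat T_n=n^{-1/2}\sum_{i=1}^n\Big[1-\frac1{n-1}\sum_{j\ne i}K_h\Big(\frac{i-j}n\Big)\Big]=n^{1/2}h\int|x|K(x)\,dx+o(1).$$

This tends to infinity by C(i).

The failure is not confined to degenerate models. For any bounded $W$, under the conditions of our Theorem 2.1,

$$\frac{B_n}{n^{1/2}h}\to[\psi(0)\bar W(0)+\psi(1)\bar W(1)]\int_0^\infty xK(x)\,dx\quad\text{in probability}.$$

Indeed, by Lemma 4.1 below, replacing $\hat U_i$ with $U_i$ changes $O(nh)$ summands by $o(1)$ each. After this replacement the ratio has variance $O(1/(nh))$, and its mean has the stated limit.

The error in [13] occurs at the end of the proof of Lemma 4.3, where the smoothing bias near the endpoints is taken to be $O(h)$. At zero it actually tends to $\psi(0)/2$.

EXAMPLE 3.2 (The index). Let $Z,\zeta,\varepsilon$ be independent standard normal variables. Take $\psi(u)=u(1-u)$, $W(X)=\zeta(1-2U)$ and $\hat\beta=(1,n^{-1/2})^T$. Then $\bar W=0$ and $B_n=0$, so (2.4) gives

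$$\hat T_n\to\mathcal N(-\Delta_2,1/3),\qquad\Delta_2=\mathbb E[(1-2U)^2f(Z)]>0.$$

Formula (2.3) would give mean zero.

The shift is visible without any smoothing. For $\theta=(\cos a,\sin a)^T$, rotation invariance and Taylor's formula give $\Phi(Z)-\mathbb E[\Phi(Z)|\theta^TX]=-a\Phi'(Z)\zeta+O(a^2)$ in $L^2$. The weighted population residual thus has mean $-a\Delta_2+O(a^2)$.

In [13] this term is lost shortly before (4.16), where $W_j$ is replaced by $\bar W(U_j)$ in a sum containing $\hat U_j-U_j$. That factor depends on all of $X_j$, not only on $U_j$. Note that $\Delta=0$ when $X$ is symmetric about the origin and $W$ and $\Phi'$ are even. The null models (3.1) and (3.2) simulated in [13] have this symmetry for both fixed weights used there.

EXAMPLE 3.3 (The moments). Let $\zeta$ be uniform on $\{-1,0,1\}$, and take $\hat\beta=\beta$, $\Phi=0$ and $W(X)=\zeta$. Let $\varepsilon=\xi\mathbb 1_{\{\zeta=0\}}$, where $\xi$ is independent of $X$ and symmetric stable of index $\alpha=8/7$. Then $YW(X)=\varepsilon W(X)=0$ and $\bar W=0$, so both (2.3) and (2.4) would give $\hat T_n\to0$. However,

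$$\hat T_n=-n^{-1/2}\sum_i\varepsilon_iG_i,\qquad G_i=\frac1{n-1}\sum_{j\ne i}K_h(\hat U_i-\hat U_j)\zeta_j.$$

Given the design, $\hat T_n$ is distributed as $\Lambda^{1/\alpha}\xi$, with $\Lambda=n^{-\alpha/2}\sum_i\mathbb 1_{\{\zeta_i=0\}}|G_i|^\alpha$. Khintchine's inequality, applied given the $Z_j$, shows that for each $q\ge1$ the $L^q$ norm of $G_i$ has exact order $(nh)^{-1/2}$. Also $G_i$ is independent of $\zeta_i$. Hence $\mathbb E\Lambda$ and $(\mathbb E\Lambda^2)^{1/2}$ both have exact order $(nh^4)^{-1/7}$, which tends to infinity. By the Paley–Zygmund inequality, $\hat T_n$ is not bounded in probability.

**4. Proofs.** After rescaling, we may assume that $K$ vanishes outside $[-1,1]$. Put $\tau=n^{-1/2}$ and $\delta=n^{-1/2+1/\gamma}$. By C(i),

$$\tau=o(\delta),\qquad\delta=o(h),\qquad h=o(n^{-1/4}).$$

In particular, $\gamma>4$.

We write $Y,W,U,\varepsilon,s$ and $\eta=W-\bar W(U)$ also for the $n$-vectors of sample values. Functions act on vectors coordinatewise. Let $\langle a,b\rangle=n^{-1}\sum_ia_ib_i$, with norm $\|\cdot\|_n$. For $t\in\mathbb R^p$ define

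$$Z_i(t)=(\beta+\tau t)^TX_i,\qquad R_i(t)=n^{-1}\#\{j:Z_j(t)\le Z_i(t)\}.$$

Let $H(t)$ be the symmetric matrix with zero diagonal and off-diagonal entries $K_h(R_i(t)-R_j(t))/(n-1)$. Then $\hat T_n$ and $B_n$ are the values at $\hat t=\sqrt n(\hat\beta-\beta)$ of

$$T(t)=\sqrt n\,\langle W,(I-H(t))Y\rangle,\qquad B(t)=\sqrt n\,\langle W,b_h(R(t))\rangle.$$

Set

$$d(t)=\bar W(U)-H(t)W,\qquad r(t)=\sqrt n\,[\psi(R(t))-\psi(U)].$$

Suppressing $t$, we have $Y=\psi(R)+\varepsilon+\tau(s-r)$ and $(I-H)W=\eta+d$. The symmetry of $H$ gives the identity

$$T=\sqrt n\,\langle W,(I-H)\psi(R)\rangle+\langle\eta+d,\ \sqrt n\,\varepsilon+s-r\rangle.\tag{4.1}$$

After a lemma on ranks, we show that the first term is $B+o_{\mathbb P}(1)$, that $d$ may be dropped, and that $\langle\eta,r\rangle=t^T\Delta+o_{\mathbb P}(1)$.

Fix $M\ge1$ and let $\Gamma=\{t\in\tau\mathbb Z^p:\|t\|\le M\}$. "Uniformly" means uniformly in $t\in\Gamma$. Constants $C$ may depend on $M$, and $n$ is large.

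LEMMA 4.1. *There are events $\Omega_n$, determined by the design and with $\mathbb P(\Omega_n)\to1$, on which the following holds for all $t\in\Gamma$ and $\|t'\|\le M$. The vector $R(t)$ is a permutation of $(1/n,\dots,n/n)$, and*

$$\max_i|R_i(t')-R_i(t)|\le C\delta(\|t'-t\|+\tau),\qquad\max_i|R_i(t')-U_i|\le C\delta.\tag{4.2}$$

*Moreover, $\|R(t)-U\|_n=O_{\mathbb P}(\tau)$ uniformly.*

PROOF. By B(ii), almost surely no ties occur at any $t\in\Gamma$. By B(i), $\max_i\|X_i\|\le n^{1/\gamma}$ with probability tending to one. All $Z_i(t)$ then lie in $[-Cn^{1/\gamma},Cn^{1/\gamma}]$.

Cover this interval by $O(n)$ consecutive cells of length $\tau\delta=n^{1/\gamma-1}$. For fixed $t$, the number $N$ of points $Z_i(t)$ in a cell is binomial with mean at most $Ln^{1/\gamma}$. Markov's inequality for $e^N$ gives $\mathbb P(N>3Ln^{1/\gamma})\le\exp(-Ln^{1/\gamma})$. Since $\Gamma$ has $O(n^{p/2})$ elements, with probability tending to one all these counts are at most $3Ln^{1/\gamma}=3Ln\tau\delta$.

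Passing from $t$ to $t'$ moves each point by at most $\delta\|t'-t\|$. The points whose order relative to the $i$th can change therefore lie in at most $4\|t'-t\|/\tau+2$ cells. This proves the first bound in (4.2).

The $R_i(0)$ are the normalized ranks of the $U_i$, so $\max_i|R_i(0)-U_i|=O_{\mathbb P}(\tau)$ by Kolmogorov's theorem. We may therefore take $\Omega_n$ inside

$$\Omega_n^0=\Big\{\max_i|R_i(0)-U_i|\le\delta\Big\}.$$

The second bound now follows from the first with $t=0$.

Finally, $V=F(Z(t))$ is ordered like $R(t)$. By the rearrangement inequality, no permutation of $(1/n,\dots,n/n)$ is closer to $V$ than $R(t)$. Thus $\|R(t)-V\|_n\le\|R(0)-V\|_n$, and

$$\|R(t)-U\|_n\le\|R(0)-U\|_n+2\|V-U\|_n=O_{\mathbb P}(\tau),$$

because $|V_i-U_i|\le LM\tau\|X_i\|$. □

We record what this means for $H$. Write $i\sim j$ if $i\ne j$ and $|U_i-U_j|\le2h$. On $\Omega_n$ each $i$ has at most $6nh$ such neighbors, since $i\sim j$ forces $|R_i(0)-R_j(0)|\le3h$. By (4.2) and C(ii),

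$$|H_{ij}(t)|\le\frac C{nh}\mathbb 1_{\{i\sim j\}},\qquad|H_{ij}(t')-H_{ij}(t)|\le\frac{C\delta}{nh^2}(\|t'-t\|+\tau)\mathbb 1_{\{i\sim j\}}.\tag{4.3}$$

For a fixed Lipschitz function $g$ and $t\in\Gamma$, we also have

$$[H(t)g(R(t))]_i=\int_0^1K_h(R_i(t)-v)g(v)\,dv+O\Big(\frac1{nh}\Big).\tag{4.4}$$

Indeed, the left side is a Riemann sum in which $O(nh)$ cells each contribute an error $O((nh)^{-2})$. The missing diagonal term and the factor $n/(n-1)$ cost $O(1/(nh))$.

In what follows, $J=[2h,1-2h]$.

LEMMA 4.2. *Uniformly, $\sqrt n\,\langle W,(I-H)\psi(R)\rangle=B(t)+o_{\mathbb P}(1)$.*

PROOF. Extend $\psi$ by $\psi(0)$ to the left of $[0,1]$ and by $\psi(1)$ to the right, and put $e=\psi-K_h*\psi$. By (4.4), coordinatewise,

$$(I-H)\psi(R)=b_h(R)+e(R)+O(1/(nh)).$$

Since $\sqrt nh\to\infty$, it remains to show that $\sqrt n\langle W,e(R)\rangle=o_{\mathbb P}(1)$.

The extended $\psi$ is Lipschitz, so $|e|\le Ch$ and $|e'|\le C$ on $[0,1]$. On $[h,1-h]$, condition A and the symmetry of $K$ improve these bounds to $|e|\le Ch^2$ and $|e'|\le Ch$. With $\chi_i=h+\mathbb 1_{\{U_i\notin J\}}$, Lemma 4.1 gives

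$$\sqrt n\,|\langle W,e(R)-e(U)\rangle|\le C\|W\chi\|_n\,\sqrt n\,\|R-U\|_n=o_{\mathbb P}(1),$$

because $\mathbb EW_1^2\chi_1^2\to0$. The i.i.d. sum $\sqrt n\langle W,e(U)\rangle$ has variance $O(h^2)$ and mean $\sqrt n\int_0^1\bar We=O(\sqrt nh^2)$. Both tend to zero. □

The next proof uses a textbook maximal inequality. Let $\xi_i$ be independent and centered, and let $g_i:\Gamma\to\mathbb R$ be nonrandom with Lipschitz constants $\lambda_i$. Then

$$\mathbb E\max_{t\in\Gamma}\Big|\sum_i\xi_i[g_i(t)-g_i(0)]\Big|\le C_{p,M}\Big(\sum_i\lambda_i^2\,\mathbb E\xi_i^2\Big)^{1/2}.\tag{4.5}$$

To see this, insert independent random signs at the cost of a factor 2 ([15], Lemma 2.3.6). Given the $\xi_i$, the resulting process is sub-Gaussian for the metric $(\sum\lambda_i^2\xi_i^2)^{1/2}\|t-t'\|$. Dudley's inequality ([15], Corollary 2.2.8) bounds its expected maximum by a constant times

$$\Big(\sum\lambda_i^2\xi_i^2\Big)^{1/2}\int_0^{2M}\sqrt{p\log(1+2M/x)}\,dx.$$

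Jensen's inequality now gives (4.5).

LEMMA 4.3. *Uniformly, $\|d(t)\|_n=o_{\mathbb P}(1)$ and $\sqrt n\,\langle\varepsilon,d(t)\rangle=o_{\mathbb P}(1)$.*

PROOF. Put $\omega_i=1+\mathbb E(\varepsilon_i^2|X_i)$ and $m_i=(nh)^{-1}\sum_{j\sim i}(1+W_j^2)$. Condition D gives $\mathbb E\,\omega_1m_1=O(1)$.

Consider $t=0$ first. The quantity $Q_n=n^{-1}\sum_i\omega_id_i(0)^2$ bounds both $\|d(0)\|_n^2$ and the second moment of $\sqrt n\langle\varepsilon,d(0)\rangle$ given the design. To prove that $Q_n=o_{\mathbb P}(1)$, write

$$d(0)=(I-H(0))\bar W(U)-H(0)\eta.$$

On $\Omega_n$ the first vector has bounded coordinates. Those with $U_i\in J$ tend to zero uniformly in $i$, by (4.3), by (4.4) with $g=1$, and by the uniform continuity of $\bar W$. The other coordinates contribute $o_{\mathbb P}(1)$, since $\mathbb E[\omega_1;U_1\notin J]\to0$.

For the second vector, condition on $U_1,\dots,U_n$. This fixes $H(0)$ and $\Omega_n^0$, while the $X_j$ remain independent and the $\eta_j$ are centered. As $H_{11}=0$, all cross terms vanish, and

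$$\mathbb E\big[\omega_1(H(0)\eta)_1^2;\Omega_n^0\big]=\mathbb E\Big[\omega_1\sum_jH_{1j}(0)^2\eta_j^2;\Omega_n^0\Big]\le\frac C{nh}\,\mathbb E\,\omega_1m_1\to0.$$

Hence $Q_n=o_{\mathbb P}(1)$.

Distinct points of $\Gamma$ are at least $\tau$ apart. By (4.3) and the Cauchy–Schwarz inequality, on $\Omega_n$ the function $d_i$ is therefore Lipschitz on $\Gamma$ with constant $\lambda_i=C(\delta/h)\sqrt{m_i}$. These constants satisfy

$$n^{-1}\sum_i\omega_i\lambda_i^2=O_{\mathbb P}(\delta^2/h^2)=o_{\mathbb P}(1).$$

This extends the first assertion from $0$ to $\Gamma$. The second extends by (4.5), applied given the design with $\xi_i=\tau\varepsilon_i$ and $g_i=d_i$. □

LEMMA 4.4. *Uniformly, $\|r(t)\|_n=O_{\mathbb P}(1)$ and $\langle\eta,r(t)\rangle=t^T\Delta+o_{\mathbb P}(1)$.*

PROOF. Lemma 4.1 and Taylor's formula give the first assertion, and also

$$\|r-\sqrt n\,\psi'(U)(R-U)\|_n=O_{\mathbb P}(\delta).$$

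Put $c=\eta\psi'(U)$, so that $\mathbb E(c|U)=0$. Conditioning on the $U_i$ shows that, on $\Omega_n^0$, the second moment of $\sqrt n\langle c,R(0)-U\rangle$ is at most $\delta^2\mathbb Ec^2$. For functions $a,b$ of $X$, define

$$\ell(a,b)=\mathbb E\{c\,f(Z)[a-\mathbb E(b|Z)]\}.$$

For our $c$ we have $\ell(t^TX,t^TX)=t^T\Delta$. It thus suffices to prove that, uniformly,

$$\sqrt n\,\langle c,R(t)-R(0)\rangle=\ell(t^TX,t^TX)+o_{\mathbb P}(1).\tag{4.6}$$

We prove this for every square integrable $c=c(X)$. The two expressions are linear in $c$. They are bounded by $O_{\mathbb P}(1)\|c\|_n$ and $C(\mathbb Ec^2)^{1/2}$, respectively, with factors that depend on neither $c$ nor $t$. By approximation with simple functions, we may assume that $c$ is an indicator.

The left side of (4.6) is $S(t^TX,t^TX)$, where

$$S(a,b)=n^{-3/2}\sum_{i\ne j}c_i\big[\mathbb 1_{\{Z_j-Z_i\le\tau(a_i-b_j)\}}-\mathbb 1_{\{Z_j-Z_i\le0\}}\big].$$

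Suppose first that $a$ and $b$ have finite fourth moments and take values in $\rho\mathbb Z$, for a fixed $\rho>0$. Summands with no common index are independent, so

$$\operatorname{Var}S(a,b)\le C\,\mathbb P(|Z_2-Z_1|\le\tau|a_1-b_2|)\to0.$$

To compute the mean, let $g_x$ and $f_y$ be the densities of the measures $\mathbb P(c=1,a=x,Z\in\cdot)$ and $\mathbb P(b=y,Z\in\cdot)$. Both are at most $L$. The function $q_{xy}(v)=\int g_x(z)f_y(z+v)\,dz$ is continuous, because translation is continuous in $L^2$. By the Cauchy–Schwarz inequality, it is bounded by $L\sqrt{\mathbb P(a=x)\mathbb P(b=y)}$. Hence

$$\mathbb ES(a,b)=\frac{n-1}n\sum_{x,y}\frac1\tau\int_0^{\tau(x-y)}q_{xy}(v)\,dv\ \to\ \sum_{x,y}(x-y)q_{xy}(0)=\ell(a,b).$$

Dominated convergence applies because

$$\Big(\sum_{x\in\rho\mathbb Z}(1+|x|)\sqrt{\mathbb P(a=x)}\Big)^2\le\mathbb E(1+|a|)^4\sum_{x\in\rho\mathbb Z}(1+|x|)^{-2}<\infty,$$

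and likewise for $b$. So $S(a,b)\to\ell(a,b)$ in probability.

Now cover $\{\|t\|\le M\}$ by finitely many balls of radius $\rho$. For the ball centered at $t_0$, let $a^+$ be $t_0^TX+\rho\|X\|$ rounded up to $\rho\mathbb Z$, and let $a^-$ be $t_0^TX-\rho\|X\|$ rounded down. Both have fourth moments, as $\gamma>4$. Since $S$ is nondecreasing in $a$ and nonincreasing in $b$, throughout the ball

$$S(a^-,a^+)\le S(t^TX,t^TX)\le S(a^+,a^-).$$

The limits of the outer terms differ from $\ell(t^TX,t^TX)$ by at most $2L\,\mathbb E(a^+-a^-)\le C\rho$. As $\rho$ is arbitrary, (4.6) follows. □

PROOF OF THEOREM 2.1. Lemmas 4.3 and 4.4 and the Cauchy–Schwarz inequality give $\langle d,\sqrt n\varepsilon+s-r\rangle=o_{\mathbb P}(1)$ uniformly. The law of large numbers gives $\langle\eta,s\rangle\to\mathbb E[\eta s(X)]=\mu$. Inserting these facts and Lemmas 4.2 and 4.4 in (4.1), we obtain, uniformly,

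$$T(t)=\mu+\sqrt n\,\langle\eta,\varepsilon\rangle-t^T\Delta+B(t)+o_{\mathbb P}(1).\tag{4.7}$$

Given $\|t'\|\le M$, round its coordinates toward zero to obtain $t\in\Gamma$ with $\|t'-t\|\le\sqrt p\,\tau$. On $\Omega_n$, by (4.3), the symmetric matrix $H(t')-H(t)$ has absolute row sums at most $C\tau\delta/h$. Its operator norm obeys the same bound. Also $b_h$ is Lipschitz with constant $C/h$. Therefore

$$|T(t')-T(t)|+|B(t')-B(t)|\le C\,\frac\delta h\,\|W\|_n(\|Y\|_n+1)=o_{\mathbb P}(1).$$

Thus (4.7) holds uniformly on the whole ball $\|t\|\le M$, including points where ranks are tied. By B(iii), $\limsup_n\mathbb P(\|\hat t\|>M)\to0$ as $M\to\infty$. Substituting $t=\hat t$ proves (2.4).

It remains to treat the reflected statistic. On $[0,1]^2$ the kernel $k_h$ is symmetric, bounded by $C/h$ and Lipschitz with constant $C/h^2$. It vanishes for $|u-v|>h$ and equals $K_h(u-v)$ for $u\in[h,1-h]$. So (4.3), (4.4) with $k_h$ in the integral, and Lemma 4.3 remain valid. In Lemma 4.2, extend $\psi$ by reflection at $0$ and $1$ instead of by constants. The extension is again Lipschitz, and now $\int_0^1k_h(u,v)\psi(v)\,dv=(K_h*\psi)(u)$. Hence $b_h$ does not appear, and the rest of the proof is unchanged. □

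PROOF OF COROLLARY 2.2. The first assertion follows by comparing (2.3) with (2.4). In the two cases named there is no boundary term, so $\Delta=0$ is sufficient. The choice $\hat\beta=\beta+n^{-1/2}\Delta$ shows that it is necessary. Finally, $\mathbb E[\varepsilon W(X)]^2<\infty$, D(i) and the boundedness of $\bar W$ give $\sigma^2<\infty$, and the central limit theorem applies. □
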